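# Prescribed Memories and Their Recall in Two-Species Models of Plant Calcium Signalling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary calcium distributions created by a Turing instability have been proposed as the memory states of a plant cell. We prove that such a state can be given any content. With the linear model left unchanged, the nonlinear terms can be chosen so that weak noise develops into any prescribed non-constant smooth calcium profile or its mirror image. The same two equations can also associate any finite list of positive calcium cues with prescribed stable responses, subject only to conditions imposed by symmetry. Recall from a cue needs no inequality between the diffusion constants.

P.A.C.S. Nos.: 05.45.-a, 82.40.Ck, 87.18.Hf

## 1. Introduction

The response of a plant to a signal depends on the signals it has met before. Calcium signalling is a candidate for holding this record, and it has been compared to a neural network [1]. Bose and Karmakar [2] turned the comparison into a reaction-diffusion (RD) model in which open channels are the activator and Ca²⁺ ions the inhibitor. They derived the conditions for a Turing instability [3] and identified the resulting calcium distribution with a memory state. Their RD equations are linear, however, so an unstable mode grows without bound. The comparison also asks for more than a pattern. In a Hopfield network [4] the stored patterns can be chosen, and each is retrieved by a cue.

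Later work has clarified how much the linear theory decides. It governs the evolution of weak noise for a logarithmically long time [5], but simulations show that the pattern may then disappear [6, 7]. Woolley, Krause and Gaffney [8] construct two-species kinetics with a prescribed instability region and often a prescribed choice of spots or stripes. Wen and Lu [9] keep the whole linear operator fixed, as we do, and use cubic amplitude equations to tune stripe and hexagon amplitudes. These methods control a few features of a nearly sinusoidal pattern.

Other results show that RD systems are universal in various senses. They can have prescribed attractors or structurally stable dynamics [10, 11]. Gene networks with sufficiently many components approximate any pattern [12]. A many-component RD system can simulate a Turing machine in its spatially uniform states [13]. A kind of associative memory has also been noted in simulations of domain patterns [14]. To our knowledge, none of this work prescribes the exact profile in which a given Turing instability ends, or the stable profile that each of several given inputs evokes.

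In this paper we do both, with two species and kinetics that depend on neither position nor time. Three older ideas enter the construction. Defining a nonlinearity on an embedded family of intended solutions is the method of Poláčik [15]. Using a monotone concentration as a label of position goes back to Wolpert [16]. Stabilizing a front by an inhibitor is familiar from the work of Nishiura and Fujii [17].

## 2. Nonlinear reaction-diffusion models of calcium memory

Let $u_1$ and $u_2$ be the concentrations of active channels and of Ca²⁺, measured from their resting values. We scale the cell to $0<x<\pi$, impose no-flux boundary conditions, and consider

$$\partial_tu=D\,\partial_x^2u+F(u),\qquad F(u)=Ju+O(|u|^2),\tag{1}$$

$$u=\begin{pmatrix}u_1\\u_2\end{pmatrix},\qquad D=\begin{pmatrix}D_1&0\\0&D_2\end{pmatrix},\qquad J=\begin{pmatrix}a_1&-b_1\\b_2&-a_2\end{pmatrix}.$$

All six constants are positive. The model of Ref. [2] is $F(u)=Ju$. Stability and convergence refer to the space $H=H^1(0,\pi)^2$.

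The mode $\cos jx$ evolves at linear order according to the matrix $J-j^2D$. We say that the *Turing condition* holds if

$$a_1<a_2,\qquad b_1b_2>a_1a_2,\tag{2}$$

some mode grows, and the largest growth rate $\Lambda>0$ is attained at a single index $j=n$. The last requirement only excludes a tie between two modes. Under this condition $\Lambda$ is a real simple eigenvalue and $D_2>D_1$.

We use the following terms.

- A *profile* is the restriction to $[0,\pi]$ of a smooth, even, $2\pi$-periodic function. Equivalently, it is a smooth function of $\cos x\in[-1,1]$ [18]. By reflection, both components of any steady state of Eq. (1) with smooth $F$ are profiles.
- The *mirror image* of $c$ is $c^\dagger(x)=c(\pi-x)$.
- A function is *primitive* if the indices $j\ge1$ of its non-zero cosine coefficients have greatest common divisor 1.
- A *noise* is a random element $W$ of $H$ whose scalar cosine coefficients are independent and have probability densities.

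**Theorem.** *Fix $D$ and $J$. Let $v_0,\dots,v_m$ be non-constant profiles. Let $c_1,\dots,c_m\in H^1(0,\pi)$ be strictly positive and primitive, with $c_k\ne c_l$ and $c_k\neq c_l^\dagger$ for $k\ne l$. Then there is a smooth, compactly supported $F$ with $F(0)=0$ and $F'(0)=J$ for which the following hold.*

*(a) Equation (1) has exponentially stable steady states $U_0,\dots,U_m$ whose calcium components are exactly $v_0,\dots,v_m$.*

*(b) For $1\le k\le m$, every solution starting in some $L^2$ neighbourhood of $(0,c_k)$ converges to $U_k$.*

*(c) If the Turing condition holds, then for any noise $W$ the solution starting from $\varepsilon W$ converges to $U_0$ or $U_0^\dagger$ with probability tending to 1 as $\varepsilon\to0$.*

The proof builds $F$ from separate pieces and then joins them. On functions of $z=\cos jx$ we have

$$\partial_x^2=j^2\mathcal L,\qquad \mathcal L=(1-z^2)\partial_z^2-z\partial_z .$$

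A *block* consists of a closed rectangle in a $(\tau,\xi)$-plane, a smooth embedding $\Theta$ of a neighbourhood of it into the $u$-plane, and a smooth field $F$ on the image. The image and the field may be translated together. A *sweep of order $j$* is a solution of $\partial_tu=D\partial_x^2u+F(u)$ of the form

$$u=\Theta(\tau(t),\xi(z,t)),\qquad z=\cos jx,\qquad \dot\tau>0,\qquad \partial_z\xi\ne0\ \text{ on }[-1,1].$$

Since $\mathcal L$ commutes with $z\to-z$, this substitution turns a sweep into another sweep.

**Step 1. A block that holds a given profile.**

Let $v$ be a non-constant profile. We construct a block containing a stable steady state $U=(w,v)$, together with a sweep of order 1 that enters through the left edge and converges to $U$. In this step primes on functions of $x$ denote $x$-derivatives, $\|\cdot\|$ is the $L^2$ norm, and operators carry Neumann conditions unless stated otherwise.

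*Choice of a weight.* Put

$$\gamma=\frac{D_1}{64\pi^2},\qquad B=D_2\partial_x^2-\gamma,\qquad r=\gamma v'-D_2v'''.$$

The function $r$ is not identically zero, since otherwise $Bv$, and hence $v$, would be constant. Choose $0<\alpha<\beta<\pi$ with $r\not\equiv0$ on $(0,\alpha)$. Let $\chi$ be a smooth bump that is positive exactly on $(\alpha,\beta)$ and first increases, then decreases. By the maximum principle, $G=(-B)^{-1}\chi>0$.

For a $C^1$-small $\theta\in C_c^\infty(0,\alpha)$, define

$$\sigma_\infty=\begin{cases}(x+\theta(x))/\alpha,&0\le x\le\alpha,\\ 1,&\alpha\le x\le\beta,\\ (\pi-x)/(\pi-\beta),&\beta\le x\le\pi,\end{cases}\qquad I=\int_0^\pi\Big(\chi v'-\frac{Gr}{\sigma_\infty}\Big)dx .$$

The first variation of $I$ at $\theta=0$ is $\alpha\int Gr\theta\,x^{-2}dx$, which is a non-zero functional of $\theta$. We can therefore fix $\theta$ so that $I\ne0$ and $\rho_0=(1+\theta')^{-1/2}$ lies between $1/2$ and $2$. Set $\rho=\rho_0+K\chi$ with $K$ large.

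Let $\mu>0$ and $\sigma$ be the principal Dirichlet eigenpair of

$$-D_1(\rho^2\sigma')'=\mu\rho^2\sigma,\qquad \sigma(0)=\sigma(\pi)=0,\qquad\max\sigma=1.\tag{3}$$

Using $\sigma_\infty$ as a trial function gives $\mu=O(K^{-2})$. By Eq. (3), the total variation of $\rho^2\sigma'$ is then $O(1)$ on $[0,\pi]$ and $O(K^{-2})$ on each of $[0,\alpha]$ and $[\beta,\pi]$. This function vanishes at the maximum of $\sigma$, so it is bounded. Hence $\sigma'\to0$ boundedly on $(\alpha,\beta)$ as $K\to\infty$. On each outer interval $\rho^2\sigma_\infty'$ is constant. With the boundary values and normalization in Eq. (3), it follows that $\sigma/\sigma_\infty\to1$ uniformly. Since $v'$ and $r$ vanish at both ends, $v'/\sigma$ and $r/\sigma$ are bounded uniformly in large $K$.

Define the self-adjoint operator $A=D_1\partial_x^2-D_1\rho''/\rho+\mu$. It satisfies

$$A(\rho\zeta)=D_1\rho^{-1}(\rho^2\zeta')'+\mu\rho\zeta.\tag{4}$$

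Its top eigenvalue is $\mu$, with eigenfunction $\rho$. If $x_0$ is a maximum point of $\chi$, monotonicity on each side of $x_0$ and the Cauchy–Schwarz inequality give

$$(1+K\chi(x))^2\,|\zeta(x)-\zeta(x_0)|^2\le\pi\int(1+K\chi)^2\zeta'^2 .$$

The ratio $\rho/(1+K\chi)$ lies in $[1/2,2]$, so

$$\int\rho^2|\zeta-\zeta(x_0)|^2\le16\pi^2\int\rho^2\zeta'^2 .$$

The other eigenvalues of $A$ are therefore at most $\mu-4\gamma$, which is below $-3\gamma$ for large $K$.

*The steady state.* For a small $\kappa\neq0$ let

$$s=\rho\sigma/\kappa,\qquad w(x)=\int_0^xs .$$

The function $\sigma$ has a smooth odd periodic extension with simple zeros. Thus $w$ is a profile, and with $z=\cos x$ we have $\partial_zw=-s/\sin x\ne0$ on $[-1,1]$. There are consequently smooth functions $P$ and $R$ with

$$P(w)=v-D_1w'',\qquad R(w)=\gamma v-D_2v''.$$

Then $U=(w,v)$ is a steady state for the kinetics

$$F_0(u)=\big(P(u_1)-u_2,\ R(u_1)-\gamma u_2\big).$$

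Equations (3) and (4) show that $s$ solves the differential equation $As=0$. Differentiating the definitions of $P$ and $R$, we obtain the linear stability problem

$$\lambda\phi=A\phi+\frac{v'}{s}\phi-\psi,\qquad \lambda\psi=B\psi+\frac rs\phi.\tag{5}$$

*Stability.* From here on, the constants in our estimates are independent of large $K$ and small $\kappa$. The coefficients $v'/s$ and $r/s$ are uniformly $O(|\kappa|)$. In the variables $(|\kappa|^{1/2}\phi,\psi)$, the operator in Eq. (5) is the self-adjoint operator $\mathrm{diag}(A,B)$ plus a bounded operator of norm $O(|\kappa|^{1/2})$.

Such a perturbation moves the spectrum by at most its norm and preserves the total multiplicity in each separated cluster [19]. The eigenvalues $\mu$ and $-\gamma$ are simple and uniformly isolated. Equation (5) therefore has simple real eigenvalues

$$\lambda_0=\mu+O(|\kappa|^{1/2}),\qquad\lambda_1=-\gamma+O(|\kappa|^{1/2}),$$

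and the rest of its spectrum lies in $\operatorname{Re}\lambda<-\gamma$. Only the sign of $\lambda_0$ is in doubt.

Eliminating $\psi$ gives

$$(\lambda-A)\phi=\kappa N_\lambda(\phi/\rho),\qquad N_\lambda\zeta=\frac{v'\zeta}{\sigma}-(\lambda-B)^{-1}\frac{r\zeta}{\sigma}.$$

For $|\lambda|\le\gamma/2$ we have $\|N_\lambda\|\le C$ and $\|N_\lambda-N_0\|\le C|\lambda|$. At $\lambda=\lambda_0$, write $\phi=c\rho+\phi^\perp$ with $\phi^\perp\perp\rho$. The spectral gap of $A$ gives

$$\|\phi^\perp\|\le C|\kappa|\,(|c|+\|\phi^\perp\|).$$

Hence $c\ne0$, and taking $c=1$ we get $\|\phi^\perp\|=O(|\kappa|)$. Projection on $\rho$ now yields

$$\lambda_0=\mu+\frac{\kappa}{\|\rho\|}\Big[\Big\langle\frac{\rho}{\|\rho\|},N_01\Big\rangle+O(|\kappa|^{1/2}+\mu)\Big].\tag{6}$$

As $K\to\infty$, the inner product tends to $I/\|\chi\|$, while $\|\rho\|\sim K\|\chi\|$ and $\mu=O(K^{-2})$. Fix a small $\kappa$ with $\kappa I<0$, and then take $K$ large. The second term of Eq. (6) is negative and of order $K^{-1}$, so $\lambda_0<0$. A spectrum in a half-plane $\operatorname{Re}\lambda\le-\text{const}<0$ implies nonlinear exponential stability [20, §5.1].

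*An incoming sweep.* By the same perturbation estimate, the real eigenfunction $\Phi=(\phi,\psi)$ for $\lambda_1$ can be normalized so that $\|\phi\|\le C$ and $\|\psi-1\|\le C|\kappa|^{1/2}$. Its components are profiles.

The second equation in (5) gives $\|\psi''\|\le C|\kappa|^{1/2}$, so $\psi=1+O(|\kappa|^{1/2})$ uniformly. The first gives $\|A\phi\|\le C$. For $\zeta=\phi/\rho$, Eq. (4) then implies

$$D_1\int\rho^2\zeta'^2=\mu\|\phi\|^2-\langle A\phi,\phi\rangle\le C.$$

Since $\rho\ge1/2$, the function $\zeta$ is uniformly bounded. Provided $\kappa$ was chosen small enough,

$$\psi-\frac{v'}{s}\phi=\psi-\kappa\frac{v'}{\sigma}\zeta>\frac12\quad\text{on }[0,\pi].$$

Thus $\Phi$ is nowhere tangent to the embedded arc traced by $U$ in the $u$-plane.

Regard $U$ and $\Phi$ as functions of $\xi=\cos x$, and extend them smoothly a little beyond $[-1,1]$. On a thin rectangle $|\tau|\le\delta$, $|\xi|\le1+\delta$, the map $\Theta(\tau,\xi)=U(\xi)+\tau\Phi(\xi)$ is an embedding. Define

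$$F(\Theta)=\lambda_1\tau\Phi-D\mathcal L(U+\tau\Phi),\tag{7}$$

where $\mathcal L$ acts on $\xi$. Along the arc, $F=F_0$. The derivatives in the direction $\Phi$ agree too, because $\Phi$ is an eigenfunction. So $F$ has the same linearization at $U$ as $F_0$, and $U$ remains exponentially stable. By Eq. (7),

$$\tau=-\delta e^{\lambda_1t},\qquad\xi=\cos x$$

is an exact sweep converging to $U$.

We call this a *memory block*. The signs of $\Phi$ and of the coordinate $\xi$ are still at our disposal. Translation in the $u_1$ direction leaves $v$ unchanged.

**Step 2. Leaving the resting state.**

Assume the Turing condition, and let $(J-n^2D)e=\Lambda e$. Take any vector $p$ not parallel to $e$ and put

$$q=(2n^2D)^{-1}(2\Lambda-J)p,\qquad h=(2\Lambda+4n^2D-J)q .$$

On the rectangle $|\tau|\le\delta^2$, $|\xi|\le2\delta$, with $\delta$ small, define

$$\Theta(\tau,\xi)=\xi e+\xi^2q+\tau p,\qquad F(\Theta)=J\Theta+\xi^2h.\tag{8}$$

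This is a block with $F(0)=0$ and $F'(0)=J$. Let $z=\cos nx$, $\xi=\pm e^{\Lambda t}z$ and $\tau=e^{2\Lambda t}$. Using $\mathcal Lz=-z$ and $\mathcal Lz^2=2-4z^2$, we find that $u=\Theta(\tau,\xi)$ satisfies

$$\partial_tu-D\partial_x^2u-Ju=\xi(\Lambda+n^2D-J)e+\xi^2h+\tau\big[(2\Lambda-J)p-2n^2Dq\big]=\xi^2h .$$

We thus have two exact sweeps $u^\pm$ of order $n$. They emerge from $u=0$ at $t=-\infty$ and leave through the right edge. We call this the *resting block*.

If the Turing condition is not assumed, the resting block is simply a small square about the origin with $F(u)=Ju$.

**Step 3. Removing the Turing wavelength.**

This step is needed only for part (c) with $n\ge2$. The solutions $u^\pm$ stay for ever in the invariant subspace $H_n$ of states whose modes are multiples of $n$. We lead them to a second uniform state, which is stable within $H_n$ and unstable only to $\cos x$.

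Since $D_2>D_1$, we may choose $a$ with $D_1/D_2<a<1$. For $b>a$ and $\nu>0$ set

$$\tilde J=\nu\begin{pmatrix}a&-1\\b&-1\end{pmatrix}.$$

Its trace is negative, and

$$\det(\tilde J-j^2D)=\nu^2\big[b-a-(aD_2-D_1)y+D_1D_2y^2\big],\qquad y=j^2/\nu .$$

For $b$ close to $a$, the eigenvalues of $\tilde J$ are real and negative, and the roots of the bracket satisfy $0<y_-<y_+/2$. With $\nu=2/y_+$, the mode $j=1$ has one positive eigenvalue and all other modes decay.

Let $\tilde e$ be the growing eigenvector of $\tilde J-D$, and let $p$ be a real eigenvector of $\tilde J$. Both components of $p$ are non-zero and $D_1\ne D_2$, so $p$ is not an eigenvector of $D$. Hence $p$ is not parallel to $\tilde e$. Define $\tilde q$ and $\tilde h$ as in Step 2, using $\tilde J$, the mode 1 and this $p$.

Let $e_0=\pm(1,0)$ lie on the same side of the line $\mathbb Rp$ as $\tilde e$. Take a smooth cutoff $0\le\vartheta(\tau)\le1$, equal to 1 for $\tau\le-1$ and to 0 for $\tau\ge-1/2$. On $-2\le\tau\le\delta^2$, $|\xi|\le2\delta$, put

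$$\Theta=\tau p+(1-\vartheta)(\xi\tilde e+\xi^2\tilde q)+\vartheta\xi e_0,\qquad F(\Theta)=(1-\vartheta)(\tilde J\Theta+\xi^2\tilde h)+\vartheta p .$$

For small $\delta$ this is a block, which we call the *relay block*. Let $U_*$ be the uniform steady state at $\tau=\xi=0$. By Step 2, the two branches of its unstable manifold are sweeps of order 1 leaving through the right edge.

On the segment $\xi=0$, $\tau<0$, the field is a positive multiple of $p$. The uniform solution on this segment therefore converges to $U_*$. For $\tau\le-1$ the field equals $p$, and

$$\tau=t-2,\qquad \xi=\eta\, e^{-D_1n^2t}\cos nx$$

is an exact sweep of order $n$ entering through the left edge. The state $U_*$ is asymptotically stable within $H_n$. So for small $\eta\ne0$ this solution stays close to the uniform one for all later time, remains in the block, and converges to $U_*$.

**Step 4. Sorting the cues.**

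Choose $0<c_-<c_+$ so that all cues take values in $(c_-,c_+)$. On a rectangle $[-1,T]\times[c_-,c_+]$ we take $\Theta$ to be the identity and $F=(1,g(u_1,u_2))$. The solution starting from $(0,c_k)$ is then $(t,y_k)$, where

$$\partial_ty_k=D_2\partial_x^2y_k+g(t,y_k),\qquad y_k(\cdot,0)=c_k .$$

We build $g$ from finitely many successive pulses $\eta f(t)\Gamma(y)$. Here $f\ge0$ is a smooth bump of unit integral concentrated near a time $t_*>0$, and $\Gamma$ is smooth. Suppose that before the pulse is added,

$$\int_0^\pi\Gamma(y_k(x,t_*))\cos jx\,dx\ne0.\tag{9}$$

By the variation-of-constants formula, a sufficiently narrow pulse changes the $j$th cosine coefficient of $y_k$ by a non-zero multiple of $\eta$, up to $O(\eta^2)$.

Several properties survive both the heat flow and any sufficiently weak pulse. They are primitivity, the non-vanishing of a given coefficient with $j\ge1$, the conditions $y_k\ne y_l$ and $y_k\ne y_l^\dagger$, and the bounds $c_-<y_k<c_+$.

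*First we make every first coefficient non-zero.* Suppose that the lowest non-constant mode present in $y_k$ is $i\ge2$. By primitivity there is a lowest mode $l$ present that is not divisible by $i$. Write $l=di+j$, with $d\ge1$ and $0<j<i$.

Under the heat flow, write $y_k=M+Y+Z$. Here $M$ is the mean, $Y$ contains the non-zero multiples of $i$, and $Z$ contains the other modes. For large $t$, uniformly in $x$,

$$Y=C_1e^{-D_2i^2t}(\cos ix+o(1)),\qquad Z=C_2e^{-D_2l^2t}(\cos lx+o(1)),\qquad C_1C_2\ne0 .$$

Take $\Gamma(y)=(y-M)^{d+1}$. The term $Y^{d+1}$ contributes nothing to the integral (9). The leading contribution comes from $(d+1)Y^dZ$ and is proportional to

$$\int_0^\pi\cos^d(ix)\cos lx\,\cos jx\,dx .$$

This integral is positive. Indeed, its expansion in exponentials has non-negative coefficients, and $di+j-l=0$ supplies a constant term.

So (9) holds for large $t_*$, and a weak pulse creates the mode $j<i$. It does not raise the lowest mode of any other cue. After finitely many pulses, all first coefficients are non-zero.

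*Next we separate the means.* After further heat flow, all the $y_k(\cdot,t_*)$ are strictly monotone. Two strictly monotone continuous functions with the same distribution of values are equal or are mirror images. Hence, for $k\ne l$, the functional

$$\Gamma\mapsto\int_0^\pi\big[\Gamma(y_k(x,t_*))-\Gamma(y_l(x,t_*))\big]dx$$

is non-zero. Choose $\Gamma$ outside the kernels of these finitely many functionals. A narrow, weak pulse separates equal means at first order in $\eta$ and keeps unequal means unequal. Call the resulting distinct means $M_k$.

From now on put $g=0$. Then

$$y_k=M_k+C_ke^{-D_2t}(z+o(1)),\qquad C_k\ne0,$$

in $C^1[-1,1]$ as a function of $z=\cos x$. For large $T$, the $m$ solutions therefore leave the right edge as sweeps of order 1, inside disjoint horizontal strips around the levels $M_k$. This is the *sorting block*.

**Step 5. Joining the blocks.**

Take one memory block for each $v_k$. Translate these blocks and the relay block in the $u_1$ direction, and take the resting block small, so that all images are disjoint.

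Next arrange the rectangles in a single $(\tau,\xi)$-plane, using increasing affine changes of each coordinate.

- Leave the sorting rectangle where it is.
- For $k\ge1$, place the memory rectangle for $v_k$ to its right, inside the strip around $M_k$.
- In a further strip below these, place from left to right the resting rectangle, the relay rectangle if it is needed, and the memory rectangle for $v_0$.

Leave gaps between neighbouring rectangles. In the last strip, the gaps are to be bridged only when the Turing condition holds.

We can make all embeddings orientation preserving, with the sweeps on the two sides of each gap having the same sign of $\partial_z\xi$. In the resting and relay blocks, the sign of $\xi$ fixes the orientation, and sweeps of both signs are available. In a memory block, the sign of $\xi$ matches the arriving sweep, and the sign of $\Phi$ then fixes the orientation. The orders of the sweeps match by construction.

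We use the disc theorem in the following form [21]. *Finitely many orientation-preserving smooth embeddings of disjoint closed discs of the plane, with disjoint images in the plane, extend to one diffeomorphism of the plane.* Applied to slightly enlarged rectangles with rounded corners, it gives a global diffeomorphism $\Theta$ extending the embeddings of all the blocks.

Consider one gap, with sweeps of order $j$ at its two edges. Parametrized by $\tau$, each sweep is described by a speed $\dot\tau=\omega(\tau)>0$ and a function $\xi(z,\tau)$. Interpolate smoothly between the two sets of data by convex combinations, keeping them unchanged near the edges. Then $\omega$ stays positive, $\partial_z\xi$ keeps its sign, and $\xi$ stays in the strip. The map

$$\mathcal U(z,\tau)=\Theta(\tau,\xi(z,\tau))$$

is therefore an embedding. On its image, which is a band, define

$$F(\mathcal U)=\omega(\tau)\,\partial_\tau\mathcal U-j^2D\mathcal L\,\mathcal U.\tag{10}$$

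With $\dot\tau=\omega(\tau)$, the function $\mathcal U$ is an exact solution that crosses the gap in finite time. Near each edge, Eq. (10) agrees with the field of the adjacent block, because the sweep there already solves the equation.

The bands are mutually disjoint and meet the blocks only at these edges. The field $F$ is now defined on a compact set and has a smooth local extension near each of its points. A partition of unity gives a smooth, compactly supported extension to the plane.

Part (a) follows from Step 1. The solution starting from $(0,c_k)$ crosses the sorting block and one band, and then converges to $U_k$. The basin of $U_k$ is open in $H$. Since $F$ is globally Lipschitz, the time-one map is continuous from $L^2$ to $H$. This proves part (b).

**Step 6. Growth from noise.**

Let $S_t$ be the semiflow on $H$, and let $\mathcal B$ be the union of the basins of $U_0$ and $U_0^\dagger$. The set $\mathcal B$ is open. If $n=1$, both solutions $u^\pm$ lie in $\mathcal B$. If $n\ge2$, both converge to $U_*$, and the two unstable branches of $U_*$ lie in $\mathcal B$.

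We first show that weak noise follows $u^+$ or $u^-$; compare Ref. [5]. Almost surely, the spectral decomposition $W=W_n\,e\cos nx+W^\perp$ has $W_n\ne0$. Fix such a realization, and let $\pm$ be the sign of $W_n$. Define $t_\varepsilon$ by $e^{\Lambda t_\varepsilon}=\varepsilon|W_n|$, and put

$$E(t)=e^{-\Lambda t}\,\|S_{t-t_\varepsilon}(\varepsilon W)-u^\pm(t)\|_H .$$

At $t=t_\varepsilon$, the difference inside the norm is $\varepsilon W^\perp+O(\varepsilon^2)$. The linear semigroup is $O(e^{\Lambda t})$ on $H$ and $O(e^{\Lambda't})$ on the complementary spectral subspace, for some $\Lambda'<\Lambda$. The nonlinearity vanishes to second order at the origin. While both solutions remain small, variation of constants gives

$$E(t)\le C\big(e^{-(\Lambda-\Lambda')(t-t_\varepsilon)}+\varepsilon\big)+C\int_{t_\varepsilon}^te^{\Lambda t'}(1+E)E\,dt',$$

where $C$ depends on $W$ but not on $\varepsilon$.

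Choose $t_0$ sufficiently negative, independently of $\varepsilon$. A continuity argument then keeps $E$ uniformly bounded, and both solutions small, on $[t_\varepsilon,t_0]$. As $\varepsilon\to0$ we have $t_\varepsilon\to-\infty$, so the first term on the right tends to zero pointwise and boundedly. Gronwall's inequality and dominated convergence give $E(t_0)\to0$. By continuous dependence,

$$S_{t-t_\varepsilon}(\varepsilon W)\to u^\pm(t)\qquad\text{for each fixed }t\ge t_0.\tag{11}$$

If $n=1$, it follows that $\varepsilon W\in\mathcal B$ for all small $\varepsilon$, almost surely. This proves (c) in that case.

Let $n\ge2$. The state $U_*$ is hyperbolic with one unstable direction. By the saddle point property [20, §5.2], its local stable manifold $\Sigma$ is a $C^1$ hypersurface. An orbit that starts sufficiently near $U_*$ and off $\Sigma$ leaves close to one of the two unstable branches, so it belongs to $\mathcal B$. Let $\mathcal Z$ be the set of data converging to $U_*$. Equation (11) shows that, almost surely, $\varepsilon W\in\mathcal B\cup\mathcal Z$ for all small $\varepsilon$.

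It remains to show that $\varepsilon W\in\mathcal Z$ has probability zero for each fixed $\varepsilon$. We have $\mathcal Z=\bigcup_{N\ge1}S_N^{-1}(\Sigma)$. The derivative of $S_N$ has dense range, by backward uniqueness for the adjoint linear parabolic system [20, §7.3]. It therefore cannot map all of $H$ into a tangent hyperplane of $\Sigma$. Hence each $S_N^{-1}(\Sigma)$ is a $C^1$ hypersurface.

The cosine directions span a dense subspace of $H$. So such a hypersurface is locally a graph that expresses one scalar cosine coefficient in terms of the others. Each graph has probability zero, by independence, the existence of densities and Fubini's theorem. Countably many graphs cover $\mathcal Z$. Thus the probability that $\varepsilon W\in\mathcal B$ tends to 1, which completes the proof. ∎

In summary, the dispersion relation of Ref. [2] places no restriction on which non-constant calcium profile is finally stored. The fastest mode may have fifty peaks while the memory is monotone, or the reverse. Part (b) supplies the retrieval required by the neural analogy. Taking $c_k=v_k$ gives an autoassociative memory for any finite set of positive primitive profiles that are distinct up to reflection. Taking $c_k\ne v_k$ associates a stimulus with an unrelated response. The cues may share the same total calcium and differ only in shape. Parts (a) and (b) hold even when $D_2\le D_1$.

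The symmetry conditions cannot be removed. Every system of the form (1) commutes with reflection and leaves each closed subspace $H_j$ invariant. A non-primitive cue can therefore never evoke a primitive response, and mirror-image cues must evoke mirror-image responses. For positive cues and primitive responses, the theorem thus gives a complete criterion. *A finite table of associations can be realized if and only if every cue is primitive, equal cues have equal responses, and mirror-image cues have mirror-image responses.* For sufficiency, apply the theorem to one cue from each class of equal or mirror-image cues.

Reflection also forces the two outcomes in part (c) whenever the law of the noise is reflection invariant. Finally, two species are the fewest possible, since a scalar autonomous RD equation on an interval with no-flux ends has no stable non-constant steady state [22].

## 3. Concluding remarks

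An activator and an inhibitor suffice to store arbitrary calcium profiles exactly, to develop a chosen one from noise, and to retrieve the others from cues. The linear model of Ref. [2] is retained throughout, so all the stored information lies in the nonlinear terms. It follows that measuring growth rates near the resting state cannot reveal what such a system remembers.

The result concerns what these equations are able to do. The kinetics are constructed from the stored patterns and are not derived from channel biophysics or mass action. We have not estimated the sizes of the basins or the recall times, and other attractors are not excluded. The proof also uses one space dimension, where two concentrations can label both position and elapsed time. It remains open here whether a local adaptation of the reaction rates, driven by repeated stimuli, can arrive at kinetics with the same properties.

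## References

[1] A. Trewavas, Plant Physiol. **120**, 1 (1999).

[2] I. Bose and R. Karmakar, *Simple models of plant learning and memory*, Physica Scripta **T106**, 9 (2003).

[3] A. M. Turing, Phil. Trans. R. Soc. B **237**, 37 (1952).

[4] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[5] Y. Guo and H. J. Hwang, *Pattern formation (II): the Turing instability*, arXiv:math/0510419.

[6] S. Smith and N. Dalchau, *Beyond activator-inhibitor networks: the generalised Turing mechanism*, arXiv:1803.07886.

[7] A. L. Krause et al., *Turing instabilities are not enough to ensure pattern formation*, arXiv:2308.15311.

[8] T. E. Woolley, A. L. Krause and E. A. Gaffney, *Bespoke Turing systems*, Bull. Math. Biol. **83**, 41 (2021).

[9] C. Wen and J. Lu, *Designing collective behaviour within a fixed coarse-grained description*, arXiv:2609.29834.

[10] S.-Z. Huang, Electron. J. Differential Equations **2002**, No. 84 (2002).

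[11] S. A. Vakulenko, Adv. Differential Equations **5**, 1139 (2000).

[12] S. Genieys and S. Vakulenko, *Patterning by genetic networks and modular principle*, arXiv:math/0502089.

[13] J. Cotler and J. Rubinfien, *Turing's equations are Turing universal*, arXiv:2612.19500.

[14] C. B. Muratov and V. V. Osipov, Phys. Rev. E **54**, 4860 (1996).

[15] P. Poláčik, Proc. Amer. Math. Soc. **115**, 1001 (1992); see also E. N. Dancer and P. Poláčik, Mem. Amer. Math. Soc. **140**, No. 668 (1999).

[16] L. Wolpert, J. Theor. Biol. **25**, 1 (1969).

[17] Y. Nishiura and H. Fujii, SIAM J. Math. Anal. **18**, 1726 (1987).

[18] H. Whitney, Duke Math. J. **10**, 159 (1943).

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chs. IV and V.

[20] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840 (Springer, 1981).

[21] R. S. Palais, Proc. Amer. Math. Soc. **11**, 274 (1960); M. W. Hirsch, *Differential Topology* (Springer, 1976), Ch. 8, §3.

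[22] N. Chafee, J. Differential Equations **18**, 111 (1975).
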